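\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\FqT}{\Fq[T]}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ov}{\overline}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
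\newcommand{\copsum}{\sideset{}{^*}\sum}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Divisor correlations with large shifts]{Divisor correlations with large shifts in function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the sum of $d(f)d(f+h)$ over monic $f\in\FqT$ of degree $n$, for a monic shift $h$ of degree $m$. Florea, Lal\'in, Malik and Sahay obtained an asymptotic formula for $m<(2-\epsilon)n$, which matches the range known over the integers. We extend the range to $m<(7/3-\epsilon)n$ for every even $q$. For arbitrary $q$ of characteristic $p$ we prove that the error term is at most $C^m q^{n/2+n/(2p)+1}$, with $C$ absolute. Together these results pass the threshold $m=2n$ for all but finitely many $q$. We also show that the error term has square-root size on average over $h$, and that uniform square-root cancellation fails in characteristic two.
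\end{abstract}
\maketitle

\section{Introduction}

The binary additive divisor problem asks for an asymptotic formula for
\begin{equation}\label{inZ}
\sum_{n\leqs X} d(n)d(n+h).
\end{equation}
For fixed $h$, Ingham \cite{ingham} found the leading term and Estermann \cite{estermann} saved a power of $X$. How large $h$ may be is a harder question. Using the spectral theory of automorphic forms, Motohashi \cite{motohashi} and then Meurman \cite{meurman} treated shifts larger than $X$, and Meurman reached $h\leqs X^{2-\epsilon}$. The spectral method produces an error of size $h^{1/2}$ even under the Ramanujan and Lindel\"of conjectures, so $h=X^2$ is a natural barrier.

We study the corresponding sum over $\FqT$,
\[
D(h)=\sum_{f\in\cM_n}d(f)d(f+h),\qquad h\in\cM_m .
\]
Here $q$ is a power of a prime $p$, $\cM_n$ is the set of monic polynomials of degree $n$, and $d(f)$ is the number of monic divisors of $f$. For $m<n$, Andrade--Bary-Soroker--Rudnick \cite{ABSR} treated the limit $q\to\infty$, and there is an exact formula, found independently by Conrey--Florea, Gorodetsky, Woo and Yiasemides (see \cite{yiasemides} and the account in \cite{FLMS}). We therefore assume throughout that $m>n$. Put $w_l(j)=\max\{l+1-2j,0\}$ and write $D(h)=M(h)+E(h)$, where
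\begin{equation}\label{mainterm}
M(h)=q^n\sum_{g\mid h}\frac1{|g|}\Big(w_n(\deg g)\,w_m(\deg g)-\frac1q\,w_n(\deg g+1)\,w_m(\deg g+1)\Big)
\end{equation}
and $|g|=q^{\deg g}$. Every term is nonnegative, so $M(h)\geqs\frac12(m+1)(n+1)q^n$.

The main theorem of Florea--Lal\'in--Malik--Sahay \cite[Theorem~1.1]{FLMS} states that
\begin{equation}\label{FLMS}
E(h)\ll q^{m/2+\epsilon m}.
\end{equation}
(Their main term differs from \eqref{mainterm} only at the divisors of degree $n/2$, by $O(q^{n/2+\epsilon m})$ in total.) This gives an asymptotic formula for $m<(2-\epsilon)n$, the analogue of Meurman's range. We know of no wider range for any fixed $q$. Our first result passes the barrier over every finite field of characteristic two.

\begin{theorem}\label{thm:even}
Suppose that $q$ is even, $m>n$ and $h\in\cM_m$. Then
\[
E(h)\ll q^{(3m+n)/8+\epsilon m}+q^{(2m+3n)/8+\epsilon m}.
\]
\end{theorem}

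This improves on \eqref{FLMS} once $m>3n/2$. At $m=2n$, where \eqref{FLMS} is trivial, it gives $E(h)\ll q^{7n/8+\epsilon n}$. Our second result holds in every characteristic and is strongest when $q$ is large.

\begin{theorem}\label{thm:general}
For every $q$, every $m>n$ and every $h\in\cM_m$,
\[
|E(h)|\leqs (m+1)(n+1)\,6^{m+n+1}\,q^{(n+\lfloor n/p\rfloor)/2+1}.
\]
\end{theorem}

The exponent of $q$ here does not depend on $m$. The two theorems immediately give the following.

\begin{corollary}\label{cor:range}
Fix $q$ and $\epsilon>0$. Then $D(h)\sim M(h)$ as $n\to\infty$, with a power saving, uniformly for $n<m\leqs(\vartheta-\epsilon)n$, where one may take
\[
\vartheta=\frac73\quad\text{if $q$ is even},\qquad\qquad \vartheta=\frac{p-1}{2p}\cdot\frac{\log q}{\log 6}-1\quad\text{for any $q$}.
\]
In particular, one may take $\vartheta>2$ for every even $q$ and every odd $q>6^9$, and $\vartheta\to\infty$ as $q\to\infty$.
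\end{corollary}

The strongest statement one might hope for is $E(h)\ll q^{n/2+\epsilon m}$ for all $q$ and $h$. It is true and sharp in mean square, but false in general.

\begin{theorem}\label{thm:sharp}
Let $m>n$.
\begin{enumerate}
\item For every $q$,
\[
\frac1{q^m}\sum_{h\in\cM_m}E(h)^2\leqs\binom{m+3}3\binom{n+3}3q^n .
\]
If $\lfloor m/2\rfloor+\lfloor n/2\rfloor>n$, the left side is at least $q^n/4$.
\item If $q$ is even and $m=2n+2$, then $|E(h)|\geqs(n+1)q^{\lfloor 2n/3\rfloor}$ for some $h\in\cM_m$.
\end{enumerate}
\end{theorem}

By part (1), for every $q$ the asymptotic formula holds for almost all $h$ as long as $mn=o(q^n)$. Part (2) is an adaptation of Sawin's lower bound for divisor sums in short intervals \cite{sawinwild}. It shows that for $p=2$ the term $\lfloor n/p\rfloor$ cannot be deleted from Theorem~\ref{thm:general}.

\begin{remark}
One expects Corollary~\ref{cor:range} to hold with arbitrary $\vartheta$ for each fixed $q$. We do not prove this. For the finitely many odd $q$ with $q^{1-1/p}\leqs 6^6$, we improve the range of \cite{FLMS} only for almost all $h$.
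\end{remark}

We now describe the proofs. As in \cite{FLMS}, Theorem~\ref{thm:even} starts from Voronoi summation, but we open $d(f)$ and transform $d(f+h)$. This expresses $E(h)$ through sums $\sum_r d(r)A(r)$, where $A(r)$ is a sum of Kloosterman sums weighted by a local integral. Poincar\'e series and Drinfeld's theorem give a mean square bound for $A(r)$, in the spirit of the spectral large sieve of Deshouillers--Iwaniec \cite{DI}. With the Cauchy--Schwarz inequality this bound alone recovers \eqref{FLMS}. In characteristic two, however, the local integral vanishes unless its argument is close to a square, as in Sawin's study of wild Kloosterman sums \cite{sawinwild}. Our main observation is that the resulting condition on $r$ does not involve the modulus of the Kloosterman sum. Thus $A(r)$ has sparse support, and the saving from sparsity can be added to the spectral saving.

For Theorem~\ref{thm:general} we view $D(h)$ as a count of $2\times2$ matrices of determinant $h$. We use vanishing cycles to show that the cohomology in high degrees only contributes to the main term. This strategy comes from Katz's appendix to \cite{hooley} and from Sawin's work on short intervals \cite{sawinshort}, where a loss of $n/p$ also appears. Our varieties have large singular loci when $h$ has repeated roots, and at infinity every $h$ degenerates to $T^m$. We remove these singularities by applying the Grothendieck--Springer resolution to the cokernel of the matrix. That construction for torsion modules is due to Laumon \cite{laumon}; see \cite{BGS} for another use of the resolution in counting matrices.

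\section{Preliminaries and Notation}

Implied constants depend at most on $q$ and $\epsilon$ unless we say otherwise, and $\epsilon>0$ need not be the same at each occurrence. We use the divisor bound $d(f)\ll|f|^\epsilon$ freely. We write
\[
k=m-n\geqs1 .
\]

\subsection{Basics of function fields}
Let $R=\FqT$, $F=\Fq((1/T))$ and $\cO=\Fq[[1/T]]$, with $|T|=q$. Let $\cP_l$ be the space of polynomials of degree at most $l$. The set $\cM_l$ is empty for $l<0$. For $\nu\geqs1$ put $U_\nu=1+T^{-\nu}\cO$. For $x\in F$, let $\|x\|$ be the distance from $x$ to $R$, and let
\[
e(x)=\exp\big(2\pi i\operatorname{Tr}_{\Fq/\mathbb F_p}(x_{-1})/p\big),
\]
where $x_{-1}$ is the coefficient of $T^{-1}$. This character is trivial on $R$ and on $T^{-2}\cO$. We normalize Haar measure by $\vol(T^{-1}\cO)=1$. Then
\begin{equation}\label{orth}
\int_{T^{-\nu}\cO}e(\xi x)\,dx=q^{1-\nu}\1_{|\xi|\leqs q^{\nu-2}},\qquad
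\sum_{f\in\cM_l}e(\xi f)=q^le(\xi T^l)\1_{\|\xi\|<q^{-l}} .
\end{equation}

\subsection{Character sums over \texorpdfstring{$\FqT$}{Fq[T]}}
For $g\neq0$, the Kloosterman and Ramanujan sums are
\[
S(a,b;g)=\copsum_{z\bmod g}e\Big(\frac{az+b\ov z}{g}\Big),\qquad c_g(a)=S(a,0;g),
\]
where $z$ runs over invertible classes and $\ov z$ is its inverse. The divisor function has the following finite Ramanujan expansion.

\begin{lemma}\label{lem:ram}
For $f\in\cM_l$ we have
\[
d(f)=\sum_{g\ \mathrm{monic}}\frac{w_l(\deg g)}{|g|}\,c_g(f).
\]
\end{lemma}

\begin{proof}
The number of monic divisors of $f$ of degree $i$ equals the number of degree $i_0=\min\{i,l-i\}$. This is
\[
\sum_{b\in\cM_{i_0}}\frac1{|b|}\sum_{g\mid b}c_g(f)=\sum_{\deg g\leqs i_0}\frac{c_g(f)}{|g|}.
\]
A given $g$ occurs for $w_l(\deg g)$ values of $i$.
\end{proof}

In characteristic two the square-root bound for Kloosterman sums fails for prime power moduli. It survives on average.

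\begin{lemma}\label{lem:weil}
For $h\in\cM_m$, $b\in R$ and $j\leqs m$, we have $\sum_{g\in\cM_j}|S(h,b;g)|\ll q^{3j/2+\epsilon m}$.
\end{lemma}

\begin{proof}
Write $g=g_1g_2$ with $g_1$ squarefree, $g_2$ squarefull and $(g_1,g_2)=1$. Twisted multiplicativity and Weil's bound for prime moduli give
\[
|S(h,b;g)|\leqs d(g_1)|g_1|^{1/2}|(g_1,h)|^{1/2}|g_2| .
\]
Since $\sum_{g_1\in\cM_l}|(g_1,h)|^{1/2}\leqs d(h)q^l$, the sum over $g$ is $\ll q^{3j/2+\epsilon m}\sum_{\deg g_2\leqs j}|g_2|^{-1/2}$. There are $O(q^{l/2})$ squarefull elements of $\cM_l$, and the lemma follows.
\end{proof}

\subsection{Kloosterman integrals}
For $s\geqs0$, $\lambda\in\Fq^\times$ and $y\in U_1$, define
\[
J_{s,\lambda}(y)=\int_{U_1}e\big(-\lambda T^s(x+y/x)\big)\,dx .
\]
These integrals play the role of Bessel functions. The next lemma is a simple case of the stationary phase analysis in \cite{sawinwild}. We write $y'$ for the derivative of $y$ with respect to $T$.

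\begin{lemma}\label{lem:J}
Suppose that $q$ is even.
\begin{enumerate}
\item We have $|J_{s,\lambda}(y)|\leqs q^{1-s/4}$, and $J_{s,\lambda}(y)=0$ unless $|y'/y|\leqs q^{-s/2}$.
\item $J_{s,\lambda}(y)$ is an integer multiple of $q^{1-\lceil(s+2)/3\rceil}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $x$ by $x(1+v)$ changes $x+y/x$ by
\begin{equation}\label{taylor}
(x+y/x)v+(y/x)(v^2+v^3+\cdots).
\end{equation}
For (1), average over $v\in T^{-\nu}\cO$ with $\nu=\lceil s/2\rceil+1$. Only the linear term in \eqref{taylor} affects the integrand. By \eqref{orth}, the integral may be restricted to those $x$ with
\[
|x^2+y|\leqs q^{-\lfloor s/2\rfloor-1}.
\]
Any two such $x$ satisfy $|x_1+x_2|^2\leqs q^{-s/2}$, so they form a set of volume at most $q^{1-s/4}$. If this set is nonempty, then $|y'|=|(x^2+y)'|\leqs q^{-s/2}$, and $|y|=1$.

For (2), take $\nu=\lceil(s+2)/3\rceil$. For $v\in T^{-\nu}\cO$ only the terms in $v$ and $v^2$ matter, and both are additive in $v$. Since $e$ takes the values $\pm1$, the integral over each coset $xU_\nu$ is $0$ or $\pm q^{1-\nu}$.
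\end{proof}

\section{A Voronoi summation formula}

The formula in \cite{FLMS} applies to a sum over all monic polynomials of a given degree. We need one for the short interval $h+\cM_n$. In this section and the next, $q$ is arbitrary.

\begin{proposition}\label{prop:voronoi}
Let $h\in\cM_m$, let $g\in\cM_j$ with $j\leqs n/2$, and let $(z,g)=1$. Then
\begin{multline*}
\sum_{f\in h+\cM_n}d(f)e\Big(\frac{zf}{g}\Big)=\frac{q^n}{|g|}\,w_m(j)\\
+\frac{q^n}{|g|}\sum_{s=0}^{k-1}\sum_{\lambda\in\Fq^\times}e(-\lambda T^{s-k})\sum_{r\in\cM_{2s+2j-m}}d(r)\,e\Big(-\frac{\lambda^2\ov zr}{g}\Big)J_{s,\lambda}\Big(\frac{hr}{T^{2s}g^2}\Big).
\end{multline*}
\end{proposition}

\begin{proof}
Put $h^*=h+T^n\in\cM_m$. For $0\leqs i\leqs m$, let $\phi_i$ be the indicator function of the set of $(x_1,x_2)\in F^2$ with $x_1\in T^iU_1$ and $x_1x_2\in h^*U_{k+1}$. The left side is $\sum_i\sum_{a_1,a_2\in R}\phi_i(a_1,a_2)e(za_1a_2/g)$. We have
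\[
\sum_{a_1,a_2\bmod g}e\Big(\frac{za_1a_2+u_1a_1+u_2a_2}{g}\Big)=|g|\,e\Big(-\frac{\ov zu_1u_2}{g}\Big),
\]
so Poisson summation modulo $g$ turns the left side into
\[
\frac1{|g|}\sum_{i=0}^m\sum_{u_1,u_2\in R}e\Big(-\frac{\ov zu_1u_2}{g}\Big)\iint\phi_i(x_1,x_2)\,e\Big(-\frac{u_1x_1+u_2x_2}{g}\Big)dx_1\,dx_2 .
\]
Substitute $x_1=T^ix$ and $x_2=h^*T^{-i}v/x$, with $x\in U_1$ and $v\in U_{k+1}$. By \eqref{orth}, the double integral equals $q^n\1_{|\beta|\leqs q^{k-1}}I(\alpha,\beta)$, where
\[
\alpha=\frac{T^iu_1}{g},\qquad\beta=\frac{h^*u_2}{T^ig},\qquad I(\alpha,\beta)=\int_{U_1}e(-\alpha x-\beta/x)\,dx .
\]

Consider first the terms with $|\alpha|,|\beta|<1$, for which $I(\alpha,\beta)=e(-\alpha)e(-\beta)$. Since $|h^*|>|g|^2$, they have $u_1u_2=0$, so the sums over $u_1$ and $u_2$ separate. The sum over $u_1$ is $1$ if $j\leqs i$. Otherwise it is the sum of a nontrivial character and vanishes. Likewise the sum over $u_2$ is $\1_{j\leqs m-i}$. Summing over $i$ gives $q^nw_m(j)/|g|$.

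Now suppose that $\max\{|\alpha|,|\beta|\}=q^s\geqs1$. Replace $x$ by $x(1+v)$ and average over $v\in T^{-s-1}\cO$. This shows that $I(\alpha,\beta)=0$ unless $|\alpha-\beta|<q^s$, that is, unless $\alpha,\beta\in\lambda T^sU_1$ for some $\lambda\in\Fq^\times$. For the terms that remain we have $s\leqs k-1$ and $(u_1,u_2)=(\lambda r_1,\lambda r_2)$, with $r_1\in\cM_{s+j-i}$ and $r_2\in\cM_{s+j-m+i}$. Rescaling $x$ and putting $r=r_1r_2$, we get
\[
I(\alpha,\beta)=J_{s,\lambda}\Big(\frac{h^*r}{T^{2s}g^2}\Big)=e(-\lambda T^{s-k})\,J_{s,\lambda}\Big(\frac{hr}{T^{2s}g^2}\Big).
\]
The second equality holds because the two phases differ by an element of $-\lambda T^{s-k}U_1$, and $s-k\leqs-1$. Finally $s+j<m$, so each factorization of each $r\in\cM_{2s+2j-m}$ occurs for exactly one $i$.
\end{proof}

\section{Setting up the proof and the main term}

Fix $h\in\cM_m$. For
\begin{equation}\label{ranges}
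0\leqs j\leqs n/2,\qquad 0\leqs s\leqs k-1,\qquad\lambda\in\Fq^\times,
\end{equation}
put $\rho=2s+2j-m$. Note that $\rho\leqs 2s-k<s$. For $r\in\cM_\rho$ define
\begin{equation}\label{defA}
A(r)=A_{j,s,\lambda}(r)=\sum_{g\in\cM_j}S(h,\lambda^2r;g)\,J_{s,\lambda}\Big(\frac{hr}{T^{2s}g^2}\Big).
\end{equation}

\begin{proposition}\label{prop:exact}
We have
\begin{equation}\label{Mram}
M(h)=q^n\sum_{g\ \mathrm{monic}}\frac{w_n(\deg g)\,w_m(\deg g)}{|g|^2}\,c_g(h)
\end{equation}
and, with the sum taken over the ranges \eqref{ranges},
\begin{equation}\label{Eexact}
E(h)=\sum_{j,s,\lambda}w_n(j)\,e(-\lambda T^{s-k})\,E_{j,s,\lambda},\qquad E_{j,s,\lambda}=q^{n-2j}\sum_{r\in\cM_\rho}d(r)A(r).
\end{equation}
\end{proposition}

\begin{proof}
Insert $c_g(h)=\sum_{g_1\mid(g,h)}|g_1|\mu(g/g_1)$ into the right side of \eqref{Mram}. The sum of the M\"obius function over $\cM_l$ is $1$, $-q$ or $0$ according as $l=0$, $l=1$ or $l\geqs2$. This gives \eqref{mainterm} and proves \eqref{Mram}. Next, Lemma~\ref{lem:ram} gives
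\[
D(h)=\sum_g\frac{w_n(\deg g)}{|g|}\copsum_{z\bmod g}e\Big(-\frac{zh}{g}\Big)\sum_{f\in h+\cM_n}d(f)e\Big(\frac{zf}{g}\Big).
\]
Apply Proposition~\ref{prop:voronoi} and sum over $z$. Its first term gives \eqref{Mram} and its second gives \eqref{Eexact}.
\end{proof}

\section{Bounding the error terms when \texorpdfstring{$q$}{q} is even}

In this section $q$ is even, and we fix $j,s,\lambda$ as in \eqref{ranges} with $\rho\geqs0$.

\subsection{The support of \texorpdfstring{$A(r)$}{A(r)}}

\begin{lemma}\label{lem:support}
The number of $r\in\cM_\rho$ with $A(r)\neq0$ is $O(q^{\rho-s/4}+q^{\rho/2})$.
\end{lemma}

\begin{proof}
The logarithmic derivative of $hr/(T^sg)^2$ is $h'/h+r'/r$, whatever $g$ is. By Lemma~\ref{lem:J}, the function $A$ is therefore supported on
\[
\cR=\{r\in\cM_\rho:|h'/h+r'/r|\leqs q^{-s/2}\}.
\]
Suppose that $r_0\in\cR$, and write $r_0=uv^2$ with $u,v$ monic and $u$ squarefree. Consider the linear map $L(r)=(rr_0)'$ on $\cP_\rho$. Every $r\in\cR$ satisfies $|r'/r+r_0'/r_0|\leqs q^{-s/2}$, and hence $\deg L(r)\leqs2\rho-s/2$.

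In $R$, the polynomials with zero derivative are the squares, and every derivative is a square. So the kernel of $L$ consists of the polynomials $ua^2$ with $\deg a\leqs\deg v$, and it has $q|v|$ elements. Also $L(r)=v^2(ru)'=v^2b^2$ for some $b\in R$. If $r\in\cR$, then $\deg b\leqs\rho-s/4-\deg v$. It follows that
\[
\#\cR\leqs q|v|\big(1+q^{1+\rho-s/4}/|v|\big)\ll q^{\rho/2}+q^{\rho-s/4}.\qedhere
\]
\end{proof}

\subsection{The mean square of \texorpdfstring{$A(r)$}{A(r)}}
Let $G=\mathrm{PGL}_2(F)$ and $\Gamma=\mathrm{PGL}_2(R)$. Since $q$ is even, we may identify $\Gamma$ with $\mathrm{SL}_2(R)$. Let $\Delta_h$ be the set of $2\times2$ matrices over $R$ of determinant $h$. The normalized Hecke operator on $L^2(\Gamma\backslash G)$ is
\[
(\mathsf T_h\varphi)(x)=|h|^{-1/2}\sum_{\delta\in\Gamma\backslash\Delta_h}\varphi(\delta x).
\]
We use the Ramanujan bound in the following form: if $\varphi$ is orthogonal to all the characters $\chi\circ\det$ of $G$ that are trivial on $\Gamma$, then
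\begin{equation}\label{ramanujan}
\|\mathsf T_h\varphi\|_2\leqs d(h)\|\varphi\|_2 .
\end{equation}
Indeed, $L^2(\Gamma\backslash G)$ is the part of the automorphic spectrum of $\mathrm{PGL}_2$ over $\Fq(T)$ that is spherical at every finite place. Apart from the characters $\chi\circ\det$, it consists of cusp forms and unitary Eisenstein series \cite{MW}. The latter have eigenvalues $\sum_{ab=h}\chi(a)\ov\chi(b)$ with $\chi$ unitary. For cusp forms the bound is Drinfeld's theorem \cite{drinfeld}.

\begin{proposition}\label{prop:meansquare}
We have $\sum_{r\in\cM_\rho}|A(r)|^2\leqs d(h)^2q^{2j}$.
\end{proposition}

\begin{proof}
We realize $A(r)$ as an inner product of Poincar\'e series. Signs and complex conjugates can be ignored, since $p=2$. Put
\[
\bu(y)=\begin{pmatrix}1&y\\0&1\end{pmatrix},\quad\ba(t)=\begin{pmatrix}t&0\\0&1\end{pmatrix},\quad\bv(z)=\begin{pmatrix}1&0\\z&1\end{pmatrix},\quad\bw_g=\begin{pmatrix}0&1/g\\g&0\end{pmatrix}.
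\]
The elements $\bu(y)\ba(t)\bv(z)$ form an open subset of $G$ of full measure, on which we take Haar measure to be $|t|^{-2}dy\,dt\,dz$. Let
\[
Z_0=T^{-s-1}\cO,\qquad Z_*=\lambda^{-1}T^{-s}+Z_0=\lambda^{-1}T^{-s}U_1 .
\]
Both sets have volume $q^{-s}$ and are stable under multiplication by $U_1$. For $Z\in\{Z_0,Z_*\}$, define
\[
W_Z\big(\bu(y)\ba(t)\bv(z)\big)=e(y)\1_{U_1}(t)\1_Z(z),
\]
and let $W_Z$ vanish on the rest of $G$. For monic $r$, put
\[
P_{r,Z}(x)=\sum_{\gamma\in\bu(R)\backslash\Gamma}W_Z(\ba(r)\gamma x).
\]
This function is locally constant with compact support on $\Gamma\backslash G$. It is orthogonal to every $\chi\circ\det$, by unfolding and the identity $\int_{F/R}e(ry)\,dy=0$.

We claim that for monic $r_1,r_2$ and $Z_1,Z_2\in\{Z_0,Z_*\}$,
\begin{multline}\label{inner}
\langle P_{r_1,Z_1},P_{r_2,Z_2}\rangle=\1_{r_1=r_2}|r_1|\vol(Z_1\cap Z_2)\\
+q^{-s}\sum_{0\neq g\in R}S(r_1,r_2;g)\int_{1/\xi\in Z_1+Z_2}\1_{U_1}\Big(\frac{r_1r_2}{g^2\xi^2}\Big)e\Big(\xi+\frac{r_1r_2}{g^2\xi}\Big)d\xi .
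\end{multline}
To see this, unfold the second series and sort the terms $\gamma$ of the first by their lower left entry $g$. The terms with $g=0$ are the $\ba(c)$ with $c\in\Fq^\times$. Integration over $y\in F/R$ forces $cr_1=r_2$, and we get the first term of \eqref{inner}. For $g\neq0$, the double cosets of $\bu(R)$ are represented by $\bu(\ov c/g)\bw_g\bu(c/g)$, with $c$ an invertible class modulo $g$. Together they contribute
\[
S(r_1,r_2;g)\int_GW_{Z_1}(\ba(r_1)\bw_gx)\,W_{Z_2}(\ba(r_2)x)\,dx .
\]
For $y\neq0$ we have the following identity in $G$:
\[
\bw_g\bu(y)\ba(t)\bv(z)=\bu\Big(\frac1{g^2y}\Big)\ba\Big(\frac t{g^2y^2}\Big)\bv\Big(z+\frac ty\Big).
\]
Substitute $t=t_1/r_2$ and $y=\xi/r_2$. Integrating over $t_1\in U_1$ and $z\in Z_2$ gives \eqref{inner}.

We apply \eqref{inner} twice. If $Z_1=Z_2$, then $|\xi|\geqs q^{s+1}$ in the integral, which therefore vanishes when $\deg r_1r_2\leqs2s$. Since $\rho<s$, we conclude that
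\begin{equation}\label{norms}
\|P_{1,Z_*}\|_2^2=q^{-s},\qquad\langle P_{r_1,Z_0},P_{r_2,Z_0}\rangle=\1_{r_1=r_2}\,q^{\rho-s}\quad(r_1,r_2\in\cM_\rho).
\end{equation}
Next take $(r_1,Z_1)=(h,Z_*)$ and $(r_2,Z_2)=(r,Z_0)$ with $r\in\cM_\rho$. There is no diagonal term, and $\xi=\lambda T^sx$ with $x\in U_1$. The indicator function forces $g=\lambda^{-1}g_0$ with $g_0\in\cM_j$, and then $S(h,r;g)=S(h,\lambda^2r;g_0)$. Comparing with \eqref{defA}, we find that
\begin{equation}\label{Ainner}
\langle P_{h,Z_*},P_{r,Z_0}\rangle=A(r).
\end{equation}

It remains to bound the norm of $P_{h,Z_*}$. A set of representatives for $\bu(R)\backslash\Delta_h$ is given by $\left(\begin{smallmatrix}h_1&b\\0&h_2\end{smallmatrix}\right)\gamma$, where $h=h_1h_2$ with $h_1,h_2$ monic, $b$ runs modulo $h_2$, and $\gamma$ runs over representatives of $\bu(R)\backslash\Gamma$. The sum of $e(b/h_2)$ over $b$ vanishes unless $h_2=1$. Hence
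\[
\mathsf T_hP_{1,Z_*}(x)=|h|^{-1/2}\sum_{\delta\in\bu(R)\backslash\Delta_h}W_{Z_*}(\delta x)=|h|^{-1/2}P_{h,Z_*}(x).
\]
By \eqref{ramanujan} and \eqref{norms}, $\|P_{h,Z_*}\|_2^2\leqs d(h)^2q^{m-s}$. Bessel's inequality, together with \eqref{norms} and \eqref{Ainner}, now gives
\[
\sum_{r\in\cM_\rho}|A(r)|^2\leqs q^{\rho-s}\,d(h)^2q^{m-s}=d(h)^2q^{2j}.\qedhere
\]
\end{proof}

\section{Bounding the error terms for general \texorpdfstring{$q$}{q}}

In this section $\cM_l$ and $\cP_l$ are regarded as affine spaces over $\Fq$, and sheaves are $\Ql$-sheaves with $\ell\neq p$. Fix $0\leqs i\leqs m$ and $0\leqs j\leqs n$. Let $\cW$ be the affine space of matrices
\[
\gamma=\begin{pmatrix}a_1&b_1\\b_2&a_2\end{pmatrix},\qquad a_1\in\cM_i,\quad a_2\in\cM_{m-i},\quad b_1\in\cP_j,\quad b_2\in\cP_{n-j}.
\]
Since $n<m$, the determinant maps $\cW$ to $\cM_m$. Let $y_1$ and $y_2$ be the coefficients of $T^j$ in $b_1$ and of $T^{n-j}$ in $b_2$, and let $V=V_{i,j}\subset\cW$ be given by $y_1=y_2=1$. Then
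\begin{equation}\label{count}
D(h)=\sum_{i,j}\#\{\gamma\in V_{i,j}(\Fq):\det\gamma=h\}.
\end{equation}

\subsection{The exceptional locus}
Let $\Bbbk\supset\Fq$ be an algebraically closed field, and let $\Mat$ be the ring of $2\times2$ matrices over $\Bbbk[T]$. Let $\cT\subset\Mat$ be the tangent space to the fibres of $(y_1,y_2):\cW\to\BA^2$. It consists of the matrices whose entries in the positions of $a_1,a_2,b_1,b_2$ have degrees less than $i$, $m-i$, $j$, $n-j$ respectively. We call $\gamma\in\cW(\Bbbk)$ \emph{good} if
\[
\cT+\gamma\Mat+\Mat\gamma=\Mat .
\]
This is an open condition.

\begin{lemma}\label{lem:good}
Let $\gamma\in\cW(\Bbbk)$ with $b_1b_2\neq0$. Write $\gamma=g\gamma_0$, where $g$ is the monic gcd of the entries and $\gamma_0=\left(\begin{smallmatrix}\alpha_1&\beta_1\\\beta_2&\alpha_2\end{smallmatrix}\right)$. Put $g_1=(\alpha_1,\alpha_2)$ and $g_2=(\beta_1,\beta_2)$. If $\deg g_1g_2\leqs\deg\beta_1\beta_2$, then $\gamma$ is good.
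\end{lemma}

\begin{proof}
The entries of $\gamma$ are nonzero multiples of $g$, so $\cT$ surjects onto $\Mat/g\Mat$. Also $\cT\supset g\cT_0$, where $\cT_0$ consists of the matrices whose entries have smaller degree than the corresponding entries of $\gamma_0$. It is therefore enough to show that $\cT_0$ surjects onto $\Mat/(\gamma_0\Mat+\Mat\gamma_0)$.

The Smith normal form of $\gamma_0$ is $\mathrm{diag}(1,h_0)$, where $h_0=\det\gamma_0$. Hence the map $\delta\mapsto\tr(\mathrm{adj}(\gamma_0)\delta)$ identifies this quotient with $\Bbbk[T]/(h_0)$. By B\'ezout's identity, the diagonal entries of $\cT_0$ give all multiples of $g_1$ of degree less than $\deg\alpha_1\alpha_2=\deg h_0$. The other entries give all multiples of $g_2$ of degree less than $\deg\beta_1\beta_2$. Since $(g_1,g_2)=1$, the hypothesis ensures that the latter cover every class modulo $g_1$. So we obtain every polynomial of degree less than $\deg h_0$.
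\end{proof}

For $h\in\cM_m(\Bbbk)$, let $\cB_h\subset\cP_n$ be the constructible set of nonzero products $b_1b_2$ arising from matrices $\gamma$ of determinant $h$ that are not good.

\begin{lemma}\label{lem:bad}
We have $\dim\cB_h\leqs\lfloor n/p\rfloor+1$.
\end{lemma}

\begin{proof}
Let $Z\subset\cB_h$ be an irreducible locally closed subvariety, with function field $L$ and generic point $f\in L[T]$. Over $\ov L$, the polynomial $f$ comes from a matrix that is not good, and we use the notation of Lemma~\ref{lem:good} for this matrix. Since $g^2\mid h$, we have $g,h_0\in\Bbbk[T]$. Put $f_0=f/g^2\in L[T]$. Then
\begin{equation}\label{badconds}
g_1^2\mid f_0+h_0,\qquad g_2^2\mid f_0,\qquad(g_1,g_2)=1,\qquad\deg g_1g_2>\deg f_0 .
\end{equation}
The derivations of $L/\Bbbk$ form an $L$-vector space of dimension $\dim Z$. Let them act on $L[T]$ through the coefficients. The map $\partial\mapsto\partial f_0$ is injective, because the coefficients of $f_0$ generate $L$. Let $\Omega$ be its image.

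Take two derivations $\partial_1,\partial_2$, put $v_\nu=\partial_\nu f_0=\partial_\nu(f_0+h_0)$, and consider the Wronskian $W=v_1v_2'-v_1'v_2$. Let $u$ be $f_0$ or $f_0+h_0$. Write $u=Qv$, where $Q=P^a$ is the exact power of a monic irreducible $P\in L[T]$ dividing $u$, and suppose that $Q$ has a repeated root. We claim that $Q\mid W$. If $P$ is separable, then $a\geqs2$ and $P^{a-1}$ divides $v_1$ and $v_2$, so $P^{2a-2}\mid W$. If $P$ is inseparable, then $Q$ and $\partial_\nu Q$ lie in $L[T^p]$. Thus
\[
v_\nu\equiv(\partial_\nu Q)\,v,\qquad v_\nu'\equiv(\partial_\nu Q)\,v'\pmod Q,
\]
and again $Q\mid W$.

By the claim and \eqref{badconds}, $W$ is divisible by $g_1^2g_2^2$, whose degree exceeds $2\deg f_0$. So $W=0$. The ratio of any two nonzero elements of $\Omega$ therefore lies in $L(T^p)$, and their degrees are congruent modulo $p$. These degrees lie between $0$ and $n$, so $\dim\Omega\leqs\lfloor n/p\rfloor+1$.
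\end{proof}

\subsection{Cohomology in high degrees}
Let $\varpi:\BA^m\to\cM_m$ be the finite map $z\mapsto\prod_\nu(T-z_\nu)$. We call a sheaf on $\cM_m$ \emph{admissible} if it is a direct summand of $\varpi_*\cL$ for some lisse mixed sheaf $\cL$ on $\BA^m$. Put
\[
\cH^r_{i,j}=R^r(\det|_{V_{i,j}})_!\Ql,\qquad r_0=n+\lfloor n/p\rfloor+2 .
\]

\begin{proposition}\label{prop:admissible}
The sheaf $\cH^r_{i,j}$ is admissible for $r>r_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: adding a flag.} The cokernels $N_\gamma=\Bbbk[T]^2/\gamma\Bbbk[T]^2$ form a vector bundle of rank $m$ on $\cW$, which is trivial by the Quillen--Suslin theorem. Multiplication by $T$ thus defines a map $\tau:\cW\to\gl_m$, and $\tau(\gamma)$ has characteristic polynomial $\det\gamma$.

Let $\widetilde\gl_m$ be the variety of matrices together with a stable complete flag. The map $\zeta:\widetilde\gl_m\to\BA^m$, which lists the eigenvalues on the graded pieces, is smooth. The map $\widetilde\gl_m\to\gl_m$ is a proper, surjective, generically finite map of smooth varieties, so $\Ql$ is a direct summand of the derived direct image of $\Ql$. Let $\widetilde\cW$ and $\widetilde V$ be the pullbacks of $\widetilde\gl_m$ to $\cW$ and $V$. They classify matrices $\gamma$ with a complete flag of submodules of $N_\gamma$. By proper base change, $\cH^r_{i,j}$ is a direct summand of $\varpi_*\cL^r$, where
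\[
\cL^r=R^r(\zeta|_{\widetilde V})_!\Ql .
\]
This sheaf is mixed by \cite[3.3.1]{weil2}. We must show that it is lisse for $r>r_0$.

The normal space to the conjugacy class of $\tau(\gamma)$ is
\[
\gl_m/[\gl_m,\tau(\gamma)]=\operatorname{Ext}^1_{\Bbbk[T]}(N_\gamma,N_\gamma)=\Mat/(\gamma\Mat+\Mat\gamma).
\]
Up to sign, the derivative of $\tau$ sends a tangent vector to its class in the last quotient. So if $\gamma$ is good, the map
\[
\mathrm{GL}_m\times\cW\to\gl_m\times\BA^2,\qquad(x,\gamma)\mapsto(x\tau(\gamma)x^{-1},y_1,y_2),
\]
is smooth at $(1,\gamma)$. Pulling back to $\widetilde\gl_m$ and composing with $\zeta$, we deduce that
\begin{equation}\label{smooth}
(\zeta,y_1,y_2):\widetilde\cW\to\BA^m\times\BA^2\quad\text{is smooth above good matrices.}
\end{equation}

\emph{Step 2: compactification.} Write $f_\nu$ for the coefficient of $T^\nu$ in $f$, and let
\[
\cC=\{(f,t)\in\cP_n\times\BA^1:f_n=t^k,\ f\neq0\}\cong\BA^{n+1}\smallsetminus\{0\}.
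\]
Let $c\in\Gm$ act by $(f,t)\mapsto(c^mf(T/c),ct)$. The coordinates $t,f_{n-1},\dots,f_0$ have weights $1,k+1,\dots,m$. The quotient is a weighted projective space $\BP$, in which $\{t\neq0\}$ is a copy of $\cM_n$. Let $K$ be the derived direct image of $\Ql$ under the proper map $(b_1b_2,\zeta):\widetilde V\to\cM_n\times\BA^m$, extended by zero to $\BP\times\BA^m$. The stalk of $\cL^r$ at a geometric point $z$ is $H^r(\BP,K_z)$. We claim that $K$ is universally locally acyclic over $\BA^m$ outside the set
\begin{equation}\label{exceptional}
\{([f:t],z):f\in\cB_{\varpi(tz)}\}.
\end{equation}

Let $X'$ be the scheme of triples $(\widetilde\gamma,t,z)\in\widetilde\cW\times\BA^1\times\BA^m$ with $\zeta(\widetilde\gamma)=tz$ and $(b_1b_2,t)\in\cC$. Let $\Sigma$ be the surface $y_1y_2=t^k$. By \eqref{smooth} and base change, $X'\to\Sigma\times\BA^m$ is smooth above good matrices. The extension by zero of $\Ql$ from $\{t\neq0\}$ to $X'$ is pulled back from $\Sigma$. By \cite[Th.\ finitude, 2.16]{sga}, it is therefore universally locally acyclic over $\BA^m$ above good matrices.

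The same holds on the quotient $X$ of $X'$ by the free action $(b_1,b_2)\mapsto(cb_1,c^{-1}b_2)$ of $\Gm$. This action is conjugation by $\mathrm{diag}(c,1)$, so it transports flags. The map $X\to\cC\times\BA^m$ is proper, since it amounts to choosing a factorization of $f$ up to scalars, a factorization of $f+\varpi(tz)$, and a flag. The action of $\Gm$ on $\cC$ lifts to $X$: replace $T$ by $T/c$ and multiply $a_1,a_2,b_1,b_2$ by $c^i,c^{m-i},c^j,c^{m-j}$. This lift fixes $z$, preserves goodness, and identifies $\{t\neq0\}\subset X$ with $\Gm\times\widetilde V$. Hence the direct image of our sheaf on $\cC\times\BA^m$ is the pullback of $K$. By properness, this pullback is universally locally acyclic outside the preimage of \eqref{exceptional}.

To descend to $\BP$, let $\cC_1\subset\cC$ be the hyperplane on which one coordinate, of weight $\kappa$, equals $1$. The action map $\Gm\times\cC_1\to\cC$ extracts a $\kappa$th root of that coordinate, so it is the composite of a universal homeomorphism and an \'etale map. Thus the claim holds for the pullback of $K$ to $\cC_1\times\BA^m$. The corresponding chart of $\BP$ is the finite quotient $\cC_1/\mu_\kappa$. Over this chart, $K$ is a direct summand of the direct image of its pullback. This proves the claim.

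\emph{Step 3: vanishing cycles.} Let $z$ be a geometric point of $\BA^m$, and put $h=\varpi(z)$. If $\gamma\in V$ has determinant $h$ and its entries have gcd $g$, then $N_\gamma\cong\Bbbk[T]/(g)\oplus\Bbbk[T]/(h/g)$. The flags with eigenvalue list $z$ form a product of Springer fibres, one for each distinct root of $h$. A Springer fibre with two Jordan blocks has dimension equal to the size of the smaller block, so this product has dimension $\deg g$. Moreover $g^2$ divides both $h$ and $b_1b_2$, and only finitely many $g$ satisfy $g^2\mid h$. It follows that the $b$th cohomology sheaf of $K_z$ is supported in dimension at most $n-b$. In other words, $K_z\in{}^pD^{\leqs n}$.

Now take a strictly henselian trait mapping to $\BA^m$, with geometric closed point $z$ and geometric generic point $\eta$. Let $\Phi$ be the complex of vanishing cycles of $K$. Nearby cycles preserve ${}^pD^{\leqs n}$ \cite[\S4]{illusie}, so $\Phi\in{}^pD^{\leqs n}$. By Step 2 and Lemma~\ref{lem:bad}, applied to $\varpi(z)$ for $t=1$ and to $T^m$ for $t=0$, the support of $\Phi$ has dimension at most $\sigma=\lfloor n/p\rfloor+1$. So the $b$th cohomology sheaf of $\Phi$ has cohomology only in degrees
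\[
a\leqs2\min\{\sigma,n-b\}\leqs\sigma+n-b .
\]
Hence $H^r(\BP,\Phi)=0$ for $r>n+\sigma=r_0-1$. The exact sequence
\[
H^{r-1}(\BP,\Phi)\to H^r(\BP,K_z)\to H^r(\BP,K_\eta)\to H^r(\BP,\Phi)
\]
shows that every specialization map of $\cL^r$ is an isomorphism when $r>r_0$. Thus $\cL^r$ is lisse.
\end{proof}

\subsection{Admissible sheaves}
For admissible sheaves, a mean square bound implies a pointwise bound. Fix an isomorphism $\Ql\cong\mathbb C$, and write $t_\cA$ for the Frobenius trace function of $\cA$.

\begin{lemma}\label{lem:weights}
Let $\cA^+,\cA^-$ be admissible. Suppose that, as $\nu\to\infty$ with all else fixed,
\[
\sum_{h\in\cM_m(\mathbb F_{q^\nu})}|t_{\cA^+}(h)-t_{\cA^-}(h)|^2=O(q^{\nu(m+r_0)}).
\]
Then for every $h\in\cM_m(\Fq)$,
\[
|t_{\cA^+}(h)-t_{\cA^-}(h)|\leqs(\dim\cA^+_h+\dim\cA^-_h)\,q^{r_0/2}.
\]
\end{lemma}

\begin{proof}
By \cite[3.4.1]{weil2}, a lisse mixed sheaf $\cL$ has a filtration with lisse graded pieces $\mathrm{gr}_w\cL$ pure of weight $w$, and a lisse pure sheaf on a normal variety is geometrically semisimple. The induced filtration of $\varpi_*\cL$ is determined on stalks by the sizes of the Frobenius eigenvalues, so it passes to direct summands. Thus $\cA^\pm$ has graded pieces $\mathrm{gr}_w\cA^\pm$, each a direct summand of some $\varpi_*\mathrm{gr}_w\cL$.

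Let $\jmath$ be the inclusion of the squarefree locus in $\cM_m$, over which $\varpi$ is \'etale. Since $\BA^m$ is normal, $\mathrm{gr}_w\cA^\pm=\jmath_*\jmath^*\mathrm{gr}_w\cA^\pm$. The functor $\jmath_*$ is exact on lisse sheaves pure of weight $w$, because short exact sequences of such sheaves split geometrically. So the trace function of $\mathrm{gr}_w\cA^\pm$ on all of $\cM_m$ depends only on the semisimplification $\mathcal G^\pm_w$ of $\jmath^*\mathrm{gr}_w\cA^\pm$. It therefore suffices to show that $\mathcal G^+_w\cong\mathcal G^-_w$ for all $w>r_0$.

If this fails, take the largest $w>r_0$ for which it fails. The hypothesis implies that
\[
q^{-\nu(m+w)}\sum_{\substack{h\in\cM_m(\mathbb F_{q^\nu})\\h\text{ squarefree}}}\big|t_{\mathcal G^+_w}(h)-t_{\mathcal G^-_w}(h)\big|^2\longrightarrow0 .
\]
By the trace formula and \cite[3.3.1]{weil2}, only $H^{2m}_c$ contributes to this expression, up to $o(1)$. By Schur's lemma its Ces\`aro mean over $\nu$ tends to $\sum_{\mathcal G}(e^+_{\mathcal G}-e^-_{\mathcal G})^2$, where $e^\pm_{\mathcal G}$ is the multiplicity of the irreducible sheaf $\mathcal G$ in $\mathcal G^\pm_w$. This sum is positive, which is a contradiction.
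\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
By \eqref{Eexact}, it suffices to bound each $E_{j,s,\lambda}$ with $\rho\geqs0$. Recall that $j=(m+\rho)/2-s$ and $s<m-n$.

Suppose first that $\rho\geqs s/2$. By Lemma~\ref{lem:support}, $A(r)\neq0$ for $O(q^{\rho-s/4})$ values of $r$. The Cauchy--Schwarz inequality and Proposition~\ref{prop:meansquare} give
\[
E_{j,s,\lambda}\ll q^{n-j+\rho/2-s/8+\epsilon m}=q^{n-m/2+7s/8+\epsilon m}\leqs q^{(3m+n)/8+\epsilon m}.
\]
If $\rho<s/2$, then $A(r)\neq0$ for $O(q^{\rho/2})$ values of $r$, and the same argument gives
\[
E_{j,s,\lambda}\ll q^{n-j+\rho/4+\epsilon m}=q^{n-m/2+s-\rho/4+\epsilon m}.
\]
In this case we also use the bound $A(r)\ll q^{3j/2-s/4+\epsilon m}$, which follows from Lemmas~\ref{lem:weil} and~\ref{lem:J}. It gives
\[
E_{j,s,\lambda}\ll q^{n-j/2+\rho/2-s/4+\epsilon m}=q^{n-m/4+s/4+\rho/4+\epsilon m}.
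\]
The geometric mean of the last two bounds is $q^{n-3m/8+5s/8+\epsilon m}\leqs q^{(2m+3n)/8+\epsilon m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $\theta\in\Fq(T)/R$ with reduced monic denominator $g$, put $\omega_l(\theta)=w_l(\deg g)/|g|$. Expand both $d(f)$ and $d(f+h)$ by Lemma~\ref{lem:ram}, and sum over $f$ using \eqref{orth}. By \eqref{Mram} the diagonal terms give $M(h)$, so
\begin{equation}\label{fourier}
E(h)=q^n\sum_{0<\|\theta_2-\theta_1\|<q^{-n}}\omega_n(\theta_1)\,\omega_m(\theta_2)\,e\big(T^n(\theta_2-\theta_1)\big)\,e(h\theta_2).
\end{equation}
Distinct points in the support of $\omega_l$ are at distance at least $q^{-l}$. Hence each $\theta_2$ occurs with at most one $\theta_1$, and the functions $e(h\theta_2)$ are orthogonal on $\cM_m$. Therefore
\[
\frac1{q^m}\sum_{h\in\cM_m}E(h)^2=q^{2n}\sum_{0<\|\theta_2-\theta_1\|<q^{-n}}\omega_n(\theta_1)^2\,\omega_m(\theta_2)^2 .
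\]
Fix the denominators $g_1,g_2$. The difference $\theta_2-\theta_1$ takes at most $|\mathrm{lcm}(g_1,g_2)|q^{-n}$ values, each at most $|(g_1,g_2)|$ times. So there are at most $|g_1g_2|q^{-n}$ pairs. The upper bound in (1) follows, since $\sum_{j\geqs0}w_l(j)^2=\binom{l+3}3$.

For the lower bound, take coprime monic $g_1,g_2$ of degrees $\lfloor n/2\rfloor$ and $n+1-\lfloor n/2\rfloor\leqs m/2$. There are at least $(1-1/q)q^{n+1}$ choices. For each $\lambda\in\Fq^\times$, partial fractions give a pair with these denominators and $\theta_2-\theta_1=\lambda/(g_1g_2)$. These pairs contribute at least $(1-1/q)^2q^n\geqs q^n/4$.

For (2), put $\Delta(h)=\sum_{f\in h+\cM_n}d(f)-(m+1)q^n$. By the definition of $D$ and by \eqref{Mram}, the average of $E(h+b)$ over $\deg b<n$ is $(n+1)\Delta(h)$. Take $g=1$ in Proposition~\ref{prop:voronoi}. When $m=2n+2$, only $s=n+1$ and $r=1$ occur. By Lemma~\ref{lem:J}(2), $\Delta(h)$ is an integer multiple of $q^{n-\lceil n/3\rceil}=q^{\lfloor2n/3\rfloor}$. Finally, $(n+1)\Delta(h)$ is the part of \eqref{fourier} with $\theta_1=0$. It contains the term $\theta_2=T^{-n-1}$, so by orthogonality it does not vanish identically.
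\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By \eqref{count} and the trace formula, over every finite extension of $\Fq$ the function $D$ is the trace function of $\sum_{i,j,r}(-1)^r\cH^r_{i,j}$. The sheaf $\cH^r_{i,j}$ has weights at most $r$ \cite[3.3.1]{weil2}.

The number of monic divisors of $h$ of degree $l$ is the trace function of the direct image of $\Ql$ under $\cM_l\times\cM_{m-l}\to\cM_m$. This is a direct summand of $\varpi_*\Ql$, and its stalks have dimension at most $\binom ml$. Taking Tate twists, we see from \eqref{mainterm} that over every finite extension $M$ is the trace function of a fixed difference of two admissible sheaves. Their stalks have total dimension at most $(m+1)(n+1)2^{m+1}$.

Combine these two sheaves with the $\cH^r_{i,j}$ for $r>r_0$, which are admissible by Proposition~\ref{prop:admissible}. We obtain admissible sheaves $\cA^\pm$ such that
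\[
E=t_{\cA^+}-t_{\cA^-}+\sum_{i,j}\sum_{r\leqs r_0}(-1)^r\,t_{\cH^r_{i,j}}
\]
over every $\mathbb F_{q^\nu}$. Theorem~\ref{thm:sharp}(1), applied over these fields, verifies the hypothesis of Lemma~\ref{lem:weights}. Hence, for $h\in\cM_m(\Fq)$,
\[
|E(h)|\leqs\Big((m+1)(n+1)2^{m+1}+\sum_{i,j,r}\dim(\cH^r_{i,j})_h\Big)q^{r_0/2}.
\]

Wan and Zhang \cite[\S1.2]{WZ} proved that if $a\leqs N$ equations of degree at most $\delta$ define a subvariety of $\BA^N$ of dimension $N-a$, then its compactly supported Betti numbers have sum at most $\binom{N-1}{a-1}(\delta+1)^N$. The fibre of $V_{i,j}$ over $h$ is cut out of $\BA^{m+n}$ by $m$ equations of degree at most $2$. It has dimension $n$, because $b_1b_2$ maps it finitely onto $\cM_n$. Thus $\sum_r\dim(\cH^r_{i,j})_h\leqs6^{m+n}$, and summing over $i$ and $j$ completes the proof.
\end{proof}

\begin{remark}
In the last step one may instead use Katz's older bound $3(\delta+2)^{N+a}$ \cite{katz}. This gives Theorem~\ref{thm:general} with $4^{2m+n+1}$ in place of $6^{m+n+1}$.
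\end{remark}

\end{document}
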